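\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
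\newcommand{\cL}{\mathcal L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sU}{\mathsf U}
\newcommand{\bo}{\boxtimes}
\newcommand{\wh}{\widehat}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Partners of moduli spaces of vector bundles]
{Fourier--Mukai partners of moduli spaces of vector bundles
via the Rouquier isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zuo determined the Fourier--Mukai partners and the autoequivalence group
of the moduli space $U_C(r,d)$ of stable bundles of coprime rank and
degree, for a curve of genus at least three without automorphisms.
We give a short proof of these results. The Rouquier isomorphism
preserves a commutator pairing, and this reduces the classification to
a computation with $2\times2$ matrices. The proof uses no birational
geometry and no lifting of equivalences to covers. It also shows that
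Zuo's list of partners is complete for every curve of genus at least two.
\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$. For a smooth connected projective variety $X$, let
$\Db(X)$ be its bounded derived category of coherent sheaves. A
\emph{Fourier--Mukai partner} of $X$ is a smooth connected projective
variety $W$ admitting an exact $\C$-linear equivalence
$\Db(X)\simeq\Db(W)$.

A Fano variety is its own only partner \cite{BO}, whereas the partners
of an abelian variety are described by the isometries recalled below
\cite{Polishchuk,Orlov}. Moduli spaces of bundles lie between the two
cases. Fix a smooth connected projective curve $C$ of genus $g\geq2$,
coprime integers $r\geq2$ and $d$, and $L\in\Pic^d(C)$. Put
\[
 M=U_C(r,d),\qquad N=SU_C(r,L),\qquad J=\Pic^0(C),\qquad H=J[r].
\]
Thus $M$ is the moduli space of stable bundles of rank $r$ and degree
$d$, and $N\subset M$ is the Fano variety of those with determinant $L$.
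The group $H$ acts on $N$ by tensor product. Every abelian variety $A$
with an isomorphism $\beta:J[r]\to A[r]$ gives a free quotient
\[
 Y_{A,\beta}=(N\times A)/H,\qquad
 \eta\cdot(E,x)=(E\otimes\eta,x-\beta(\eta)),
\]
and $(E,x)\mapsto E\otimes x$ identifies $Y_{J,\id}$ with $M$
\cite[\S2]{DT}.

A hat denotes the dual of an abelian variety or of a homomorphism.
An isomorphism of abelian varieties
\begin{equation}\label{isometry}
 f=\mat abce:J\times\wh J\longrightarrow A\times\wh A
 \quad\text{is an \emph{isometry} if}\quad
 f^{-1}=\mat{\wh e}{-\wh b}{-\wh c}{\wh a}.
\end{equation}
We call an isometry \emph{admissible} if $c\in r^2\Hom(J,\wh A)$.
In that case $a$ restricts to an isomorphism $J[r]\to A[r]$, with inverse
induced by $\wh e$. The following is the main theorem of \cite{Zuo},
where both parts are proved for $g\geq3$ and $\Aut(C)=1$.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
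\item For every $C$ of genus $g\geq2$, a variety is a Fourier--Mukai
partner of $M$ if and only if it is isomorphic to $Y_{A,\beta}$, where
$\beta=a|_{J[r]}$ for some admissible isometry \eqref{isometry}.
Up to isomorphism there are finitely many partners.
\item Suppose $g\geq3$ and $\Aut(C)=1$. Then
$Y_{A,\beta}\simeq Y_{A',\beta'}$ exactly when $u\beta=\beta'$ for some
isomorphism of abelian varieties $u:A\to A'$.
\end{enumerate}
\end{theorem}

The other results stated in the introduction of \cite{Zuo} follow
quickly from our argument, and we include their proofs.

\begin{corollary}\label{scalar}
Suppose $g\geq3$, $\Aut(C)=1$, and $\End(J)=\Z$. Then
$k\mapsto Y_{J,[k]}$ is a bijection from $(\Z/r\Z)^\times/\{\pm1\}$ to
the set of isomorphism classes of partners of $M$.
\end{corollary}

Let $U(J\times\wh J;r)$ be the group of self-isometries of
$J\times\wh J$ that fix the $r$-torsion pointwise, and let
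$\Gamma(r)\subset\SL_2(\Z)$ be the principal congruence subgroup.

\begin{theorem}\label{group}
Suppose $g\geq3$ and $\Aut(C)=1$. Then $\Aut\Db(M)$ is an extension
\[
 1\longrightarrow\Z^2\times(J\times\wh J)(\C)\longrightarrow\Aut\Db(M)
 \longrightarrow U(J\times\wh J;r)\longrightarrow1,
\]
in which $\Z^2$ is central and the quotient acts on
$(J\times\wh J)(\C)$ in the natural way. When $\End(J)=\Z$, the
extension is split and
$\Aut\Db(M)\simeq\Z^2\times\bigl((J\times\wh J)(\C)\rtimes\Gamma(r)\bigr)$.
\end{theorem}

\begin{corollary}[Derived Torelli]\label{torelli}
Let $M'=U_{C'}(r',d')$ with $r'\geq2$ coprime to $d'$, and let both
curves have genus at least four. Then
\[
 \Db(M)\simeq\Db(M')\iff M\simeq M'\iff
 C\simeq C',\ r=r',\ d'\equiv\pm d\pmod r.
\]
\end{corollary}

The only earlier proof of Theorem~\ref{main} known to us is the one in
\cite{Zuo}. It first shows that a partner is a product quotient, using
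anticanonical models, the Reid--Tai criterion, and a splitting theorem
of Ambro. It then lifts equivalences to the product covers, decomposes
the lifts, and computes the obstruction to linearizing their abelian
factors. We bypass the first three stages. Of the fourth we need one
implication, which has a direct proof (Lemma~\ref{linearization}).

Our argument takes place on the groups $\Aut^0\times\Pic^0$, which are
identified by any equivalence $\Phi:\Db(M)\to\Db(W)$ \cite{Rouquier}.
This identification respects a commutator pairing. For $M$ the pairing
is $r$ times the usual one on $J\times\wh J$, and it follows that the
identification is an isometry $J\times\wh J\to A\times\wh A$ with
$A=\Aut^0(W)$. The line bundles in $\Pic^0(M)[r]$ are trivial near a
general $J$-orbit, so the upper right block of the isometry is divisible
by $r$. A row operation makes the lower left block divisible by $r$ too.
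Every such matrix comes from an explicit equivalence
$\Psi:\Db(M)\to\Db(Y_{A,\beta})$. Then $\Psi\Phi^{-1}$ preserves
$\Pic^0$, hence sends points to points, and $W\simeq Y_{A,\beta}$.

Several ingredients have precedents. For abelian varieties the pairing
is Polishchuk's symplectic biextension \cite{Polishchuk}, and its
invariance is due to Orlov \cite[\S2]{Orlov}. Zuo extended this to
products with a Fano variety \cite[Lemma~3.4]{Zuo}. Popa and Schnell
\cite{PS} combined the Rouquier isomorphism with the map
$\Aut^0\to\Alb$, and equivalences preserving $\Pic^0$ are studied in
\cite{LO,CLP}. The idea of correcting an equivalence until it preserves
$\Pic^0$ and then recognizing points is taken from the proof of
\cite[Theorem~3.2]{Zuo}, where both varieties are known to be products.
Our contribution is to make it work on the quotient, with nothing known
about $W$ in advance. No result of \cite{Zuo} is used in the proofs.

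Section~\ref{secgeometry} lists the results we quote and describes the
quotients $Y_{A,\beta}$. Section~\ref{secequiv} treats the pairing and
constructs the equivalences $\Psi$. Theorem~\ref{main} and the two
corollaries are proved in Section~\ref{secpartners}, and
Theorem~\ref{group} in Section~\ref{secgroup}.

\section{Geometry of the product quotients}\label{secgeometry}

\subsection{Conventions and quoted results}

Let $\sM_\cL$ denote tensoring by a line bundle $\cL$. An equivalence is
\emph{standard} if it has the form $\sM_\cL\varphi_*[k]$ with $\varphi$
an isomorphism of varieties. On an abelian variety $A$, let $t_x$ be
translation by $x$, let $P_\xi$ be the line bundle given by
$\xi\in\wh A$, and put $\phi_T(x)=[t_x^*T\otimes T^{-1}]\in\wh A$ for a
line bundle $T$. A homomorphism of abelian varieties is divisible by $r$
if and only if it kills the $r$-torsion. For a smooth connected
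projective variety $X$, set
\[
 V_X=\Aut^0(X)\times\Pic^0(X),\qquad
 S_v=\sM_\xi\,x_*\quad\text{for }v=(x,\xi)\in V_X.
\]
We use the following facts about an equivalence
$\Phi:\Db(X)\to\Db(X')$ between such varieties.

\begin{enumerate}
\item[(F1)] $\Phi$ commutes with tensoring by the canonical bundles. It
has a Fourier--Mukai kernel $K$, unique up to isomorphism, and
$\End(K)=\C$. The support of $K$ maps onto $X'$, and its fibre over
$z\in X$ is $\Supp\Phi(\cO_z)$. Exterior products of equivalences are
equivalences. See \cite[Chapters~3--6]{Huybrechts} and
\cite[Lemma~4]{Ploog}.
\item[(F2)] If $\Phi(\cO_z)$ has finite support for all closed points
$z$, then $\Phi$ is standard
\cite[Lemma~4.5, Corollaries~5.23 and~6.14]{Huybrechts}.
\item[(F3)] There is an isomorphism of algebraic groups
$R_\Phi:V_X\to V_{X'}$, the \emph{Rouquier isomorphism}, characterized by
$\Phi S_v\simeq S_{R_\Phi v}\Phi$
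\cite[Th\'eor\`eme~4.18]{Rouquier}, \cite[\S3]{PS}.
\item[(F4)] Every isometry $J\times\wh J\to A\times\wh A$ equals $R_F$
for an equivalence $F:\Db(J)\to\Db(A)$ whose kernel is a sheaf. Only
finitely many $A$ occur, up to isomorphism
\cite[Corollaries~2.13 and~2.20, Proposition~3.2, \S4]{Orlov}.
\item[(F5)] If a finite group $G$ acts on $X$ and $X'$ and $K$ is
linearized for the diagonal action, then $\Phi$, applied to linearized
objects, is an equivalence $\Db_G(X)\to\Db_G(X')$ of the equivariant
derived categories \cite[Lemma~5]{Ploog}.
\end{enumerate}

\subsection{The fixed-determinant space}

The variety $N$ is Fano and $\Pic(N)$ is freely generated by an ample
bundle $\Theta_N$ \cite[Theorems~B and~F]{DN}. It has no nonzero vector
fields \cite[Theorem~1]{NRdef}.

The action of $H$ on $N$ is faithful. We recall the reason, following
\cite{NRprym}. Let $\eta$ have order $n>1$, and let $E$ be stable with
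$E\otimes\eta\simeq E$. After rescaling, this isomorphism makes $E$ a
module over $\bigoplus_{i=0}^{n-1}\eta^i$. So $E$ is the direct image of
a bundle of rank $r/n$ and degree $d$, necessarily stable, on the
associated \'etale cover of genus $n(g-1)+1$. These bundles depend on
$r^2(g-1)/n+1<\dim M$ parameters. Hence $\eta$ acts nontrivially on
$M=(N\times J)/H$, and therefore on $N$.

Finally, Kouvidakis and Pantev \cite[Theorem~A]{KP} proved that
\begin{equation}\label{autN}
 \Aut(N)=H\qquad\text{if $g\geq3$ and $\Aut(C)=1$.}
\end{equation}
(Their theorem has an additional dualizing involution only when
$r\geq3$ divides $2d$, which coprimality rules out.)

\subsection{Albanese morphisms and isomorphisms}

For $Y=Y_{A,\beta}$, write $\pi:N\times A\to Y$,
$(E,x)\mapsto[E,x]$, for the quotient map. The group $A$ acts on $Y$
through the second factor, and there are morphisms
\[
 \delta:Y\to A,\quad[E,x]\mapsto rx,\qquad\qquad
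 p:Y\to N/H,\quad[E,x]\mapsto H\cdot E.
\]
The fibres of $\delta$ are permuted transitively by $A$. We identify
$\delta^{-1}(0)$ with $N$ by $E\mapsto[E,0]$. On this fibre
$\beta(\eta)\in A[r]$ acts as $\eta$, because
$[E,\beta(\eta)]=[E\otimes\eta,0]$.

\begin{lemma}\label{albanese}
The map $\delta$ is an Albanese morphism, and $\Aut^0(Y)=A$. Thus
$V_Y=A\times\wh A$, where $\xi\in\wh A$ stands for $\delta^*P_\xi$.
\end{lemma}
\begin{proof}
Maps from the Fano variety $N$ to an abelian variety are constant. A map
from $Y$ to an abelian variety is therefore the same as an
$A[r]$-invariant map from $A$, so it factors uniquely through $\delta$.
An element of $A$ acting trivially on $Y$ preserves $\delta^{-1}(0)$, so
it lies in $A[r]$, and it is zero because $H$ acts faithfully on $N$.
Hence $A\subset\Aut^0(Y)$. Equality follows from
$h^0(T_Y)\leq h^0(T_{N\times A})=\dim A$.
\end{proof}

The next lemma extends the description of $\Aut(M)$ in \cite{KP}.

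\begin{lemma}\label{isomorphisms}
If $\Aut(N)=H$, the isomorphisms $Y_{A,\beta}\to Y_{A',\beta'}$ are the
maps $[E,x]\mapsto[E,ux+x']$, where $x'\in A'$ and $u:A\to A'$ is an
isomorphism of abelian varieties with $u\beta=\beta'$.
\end{lemma}
\begin{proof}
These maps are clearly isomorphisms. Conversely, conjugation by an
isomorphism $\varphi$ induces an isomorphism $u:A\to A'$ of the groups
$\Aut^0$, and $\varphi$ takes Albanese fibres to Albanese fibres.
Composing with an element of $A'$, we may assume $\varphi(N)=N$.
Composing further with an element of $A'[r]$, we may assume
$\varphi|_N=\id$. Then $\varphi[E,x]=[E,ux]$. In particular
$u\beta(\eta)$ acts on $N$ as $\eta$, so it equals $\beta'(\eta)$.
\end{proof}

\subsection{Images of points}

The following argument with curves in the support is a familiar one;
compare \cite{Kawamata} and the proof of \cite[Theorem~3.2]{Zuo}.

\begin{lemma}\label{points}
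Let $Y=Y_{A,\beta}$, and let $\Phi:\Db(W)\to\Db(Y)$ be an equivalence.
\begin{enumerate}
\item For each $w\in W$, the support of $\Phi(\cO_w)$ lies in a single
fibre of $p$.
\item If $R_\Phi$ maps $\Pic^0(W)$ onto $\Pic^0(Y)$, then $\Phi$ is
standard.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mathcal E=\Phi(\cO_w)$. Let $\gamma:B\to N\times A$ be the
normalization of an irreducible curve in $\pi^{-1}(\Supp\mathcal E)$.
For some $i$, the sheaf $(\pi\gamma)^*\mathcal H^i(\mathcal E)$ modulo
torsion is a vector bundle of rank $\rho>0$. Taking its determinant
shows that, for every line bundle $\cL$ on $Y$,
\begin{equation}\label{det}
 \mathcal E\otimes\cL\simeq\mathcal E\quad\Longrightarrow\quad
 (\pi\gamma)^*\cL^{\rho}\simeq\cO_B.
\end{equation}
By (F1) this applies to $\omega_Y$. Since
$\pi^*\omega_Y=\pr_N^*\omega_N$ and $N$ is Fano, $\pr_N\gamma$ is
constant. As the curve was arbitrary, $p(\Supp\mathcal E)$ is finite.
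The support is connected because $\End(\mathcal E)=\C$, which proves (1).

In case (2), we may also apply \eqref{det} to every $\delta^*P_\xi$.
Thus $(\pr_A\gamma)^*P_{\rho r\xi}$ is trivial for all $\xi\in\wh A$.
The map $\wh A\to\Pic^0(B)$ is then zero, so $\pr_A\gamma$ is constant
as well. Hence no such curve exists, and (F2) applies.
\end{proof}

\section{Equivalences and their Rouquier isomorphisms}\label{secequiv}

\subsection{The commutator pairing}

Let $X$ be a smooth connected projective variety for which $\Aut^0(X)$
is an abelian variety. Write $z\mapsto\bar z$ for an Albanese morphism.
There is a homomorphism $\alpha_X:\Aut^0(X)\to\Alb(X)$ with
$\overline{x(z)}=\bar z+\alpha_Xx$. Since $\Pic^0(X)$ is dual to
$\Alb(X)$, we may define
\[
 j_X:V_X\longrightarrow\wh{V_X}=\wh{\Aut^0(X)}\times\Alb(X),\qquad
 (x,\xi)\longmapsto(\wh\alpha_X\xi,-\alpha_Xx).
\]
For an abelian variety $A$ this is $j_A(x,\xi)=(\xi,-x)$, and the
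condition in \eqref{isometry} reads $\wh f\,j_Af=j_J$.

\begin{proposition}\label{pairing}
Let $\Phi:\Db(X)\to\Db(X')$ be an equivalence, with $X$ as above, and
put $R=R_\Phi$. Then $\Aut^0(X')$ is an abelian variety and
$\wh R\,j_{X'}R=j_X$.
\end{proposition}
\begin{proof}
The first claim holds because $V_{X'}\simeq V_X$ is an abelian variety.
For the second, we express $j_X$ as a commutator in
$\Aut\Db(V_X\times X)$.

Use coordinates $(y,\zeta,z)$ on $V_X\times X$, and let
$\langle\ ,\ \rangle$ denote the pullback of the normalized Poincar\'e
bundle along a pair of maps to $\Alb(X)$ and $\Pic^0(X)$. This symbol is
bimultiplicative. Put
\[
 \sU_X=\sM_{\langle\bar z,\zeta\rangle}\,\sigma_*,\qquad
 \sigma(y,\zeta,z)=(y,\zeta,y(z)),
\]
so that $\sU_X(\cO_t\bo\mathcal E)\simeq\cO_t\bo S_t\mathcal E$ for
$t\in V_X$ and $\mathcal E\in\Db(X)$. Fix $v=(x,\xi)\in V_X$ and put
$\widetilde S_v=\id\bo S_v$. The standard equivalences
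$\widetilde S_v\sU_X$ and $\sU_X\widetilde S_v$ have the same underlying
automorphism, and they send the structure sheaf to
\[
 \langle\bar z,\xi\rangle\otimes\langle\bar z-\alpha_Xx,\zeta\rangle
 \qquad\text{and}\qquad
 \langle\bar z,\zeta\rangle\otimes\langle\bar z-\alpha_Xy,\xi\rangle
\]
respectively. The ratio is
$\langle\alpha_Xy,\xi\rangle\otimes\langle-\alpha_Xx,\zeta\rangle$,
the pullback of the line bundle $j_X(v)$ on $V_X$. Hence
\begin{equation}\label{commutator}
 \widetilde S_v\,\sU_X\,\widetilde S_v^{-1}\,\sU_X^{-1}
 \simeq\sM_{j_X(v)}\bo\id.
\end{equation}

Now conjugate by the equivalence $R_*\bo\Phi$. This takes
$\widetilde S_v$ to $\widetilde S_{Rv}$. It takes $\sU_X$ to
$\sU_{X'}\Xi$, where by (F3) the autoequivalence $\Xi$ fixes every
object $\cO_t\bo\mathcal E$ up to isomorphism. Taking for $\mathcal E$
the skyscraper sheaves, we get $\Xi=\sM_\cL$ from (F2). Taking
$\mathcal E=\cO_{X'}$, we see from the seesaw principle that $\cL$ comes
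from $V_{X'}$. So $\Xi$ commutes with $\widetilde S_{Rv}$ and cancels in
the commutator. Comparing \eqref{commutator} for $X$ and $X'$ gives
$j_X(v)=R^*j_{X'}(Rv)$.
\end{proof}

\subsection{Linearizing the abelian kernel}

The next lemma is one direction of \cite[Lemma~3.5]{Zuo}. There the
kernel is first replaced by a vector bundle of rank prime to $r$. We
instead translate it by all of $J$ at once.

\begin{lemma}\label{linearization}
Let $F:\Db(J)\to\Db(A)$ be an equivalence whose kernel $K$ is a sheaf
and whose isometry $R_F$, written as in \eqref{isometry}, is admissible.
Then $K$ can be linearized for the action of $H$ on $X=J\times A$ in
which $\eta$ translates by $(\eta,a\eta)$.
\end{lemma}
\begin{proof}
Pullbacks and direct images in this proof are underived unless marked
otherwise. Define $\mu,q:J\times X\to X$ by $\mu(y,z)=z+(y,ay)$ and
$q(y,z)=z$. Write $z_A$ for the $A$-component of $z$, and let
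$\mathcal C$ be the pullback of the Poincar\'e bundle of $A$ along
$(y,z)\mapsto(z_A,cy)$. On kernels, the relation
$FS_{(y,0)}\simeq S_{(ay,cy)}F$ says that
\[
 t_{(y,ay)}^*K\simeq K\otimes\pr_A^*P_{cy}\qquad(y\in J).
\]
Thus $\mathcal F=q^*K\otimes\mathcal C$ and $\mathcal G=\mu^*K$ are flat
families of simple sheaves over $J$ with isomorphic fibres. The perfect
complex $R\pr_{1*}R\mathcal Hom(\mathcal F,\mathcal G)$ has derived
fibres $R\!\Hom(\mathcal F_y,\mathcal G_y)$, whose cohomology vanishes in
negative degrees and is one-dimensional in degree zero. By cohomology
and base change, $T=\pr_{1*}\mathcal Hom(\mathcal F,\mathcal G)$ is a
line bundle with fibres $\Hom(\mathcal F_y,\mathcal G_y)$. Evaluation is
then a fibrewise isomorphism of flat families, hence an isomorphism
\begin{equation}\label{family}
 q^*K\otimes\mathcal C\otimes\pr_1^*T\simeq\mu^*K.
\end{equation}

For $z\in\Supp K$, let $K_z$ be the restriction of $\mu^*K$ to
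$J\times\{z\}$. By \eqref{family} it is a nonzero direct sum of copies
of $T\otimes P_{\wh cz_A}$. By the definition of $\mu$, we have
$t_y^*K_z\simeq K_{z+(y,ay)}$. Comparing indecomposable summands gives
$t_y^*T\simeq T\otimes P_{\wh cay}$, that is, $\phi_T=\wh ca$. So
$\phi_T$ kills $J[r^2]$, and $T$ is the $r^2$-th power of a line bundle
\cite[\S23, Theorem~3]{Mumford}. Since $[r]^*$ is multiplication by $r^2$
on the N\'eron--Severi group and is surjective on $\Pic^0(J)$, the
bundle $T$ is a pullback under $[r]$.

All three factors on the left of \eqref{family} are now pullbacks under
$[r]\times\id_X$; for $\mathcal C$ this holds because $r$ divides $c$.
Hence $\mu^*K$ is linearized for $H$ translating the first factor of
$J\times X$. The map $\mu$ is $H$-equivariant and is a trivial fibration
with fibre $J$, so $K\simeq\mu_*\mu^*K$ inherits a linearization.
\end{proof}

\subsection{Descent to the quotients}

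Written out, the condition in \eqref{isometry} is
\begin{equation}\label{relations}
 \wh ea-\wh bc=1,\qquad a\wh e-b\wh c=1,\qquad
 \wh ac,\ \ \wh be,\ \ a\wh b,\ \ c\wh e\ \ \text{are self-dual}.
\end{equation}
These relations are unaffected when $(b,c)$ is replaced by $(rb,c/r)$.
Therefore
\[
 f=\mat abce\longmapsto f^\flat=\mat{a}{rb}{c/r}{e}
\]
is a bijection from the admissible isometries onto the isometries whose
two off-diagonal blocks are divisible by $r$.

\begin{proposition}\label{descent}
Let $f$ be an admissible isometry and $\beta=a|_{J[r]}$. There is an
equivalence $\Psi_f:\Db(M)\to\Db(Y_{A,\beta})$ with Rouquier isomorphism
$f^\flat$.
\end{proposition}
\begin{proof}
Choose $F$ with $R_F=f$ as in (F4), with kernel $K$. As in \cite{Zuo},
we descend $\id\bo F:\Db(N\times J)\to\Db(N\times A)$. Its kernel
$\cO_{\Delta_N}\bo K$ is $H$-linearized by Lemma~\ref{linearization},
with $-\eta$ in place of $\eta$. Both actions are free, so (F5) gives an
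equivalence $\Psi=\Psi_f$ with $\pi^*\Psi\simeq(\id\bo F)\pi^*$. Taking
adjoints gives $\Psi\pi_*\simeq\pi_*(\id\bo F)$.

Choose $E\in N$ with trivial stabilizer in $H$. The formula
$i(x)=[E,x]$ defines closed embeddings $J\to M$ and $A\to Y_{A,\beta}$,
and $\Psi i_*\simeq i_*F$. For both embeddings we have
$S_vi_*\simeq i_*S_{\lambda v}$, where $\lambda(x,\xi)=(x,r\xi)$, because
$\delta i=[r]$. Hence
\[
 i_*S_{\lambda R_\Psi v}F\simeq S_{R_\Psi v}\Psi i_*
 \simeq\Psi S_vi_*\simeq i_*FS_{\lambda v}\simeq i_*S_{f\lambda v}F.
\]
A point $t\in A\times\wh A$ is determined by the values of $i_*S_t$ on
the skyscraper sheaf $\cO_0$ and on $\cO_A$. So
$\lambda R_\Psi=f\lambda=\lambda f^\flat$, and $R_\Psi=f^\flat$ because
$\lambda$ is an isogeny.
\end{proof}

\section{Fourier--Mukai partners}\label{secpartners}

\subsection{Proof of the classification}

\begin{theorem}\label{factorization}
Let $W$ be a smooth connected projective variety. Every equivalence
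$\Phi:\Db(M)\to\Db(W)$ is the composite of $\Psi_f$, for some admissible
isometry $f$, and a standard equivalence
$\Db(Y_{A,\beta})\to\Db(W)$.
\end{theorem}
\begin{proof}
Put $R=R_\Phi$ and $A=\Aut^0(W)$.

\medskip\noindent
\emph{The map $R$ is an isometry.}
By Lemma~\ref{albanese}, $V_M=J\times\wh J$ and $\alpha_M=[r]$, so
$j_M=rj_J$. Proposition~\ref{pairing} shows that $A$ is an abelian
variety and that
\[
 \ker\alpha_W\times\ker\wh\alpha_W=\ker j_W=R(\ker j_M)=V_W[r].
\]
Thus $\alpha_W$ has kernel $A[r]$, and it is surjective because its dual
has finite kernel. We may therefore identify $\Alb(W)$ with $A$ so that
$\alpha_W=[r]$. Then $V_W=A\times\wh A$ and $j_W=rj_A$. Cancelling $r$ in
$\wh R\,j_WR=j_M$ shows that
\[
 R=\mat abce:J\times\wh J\longrightarrow A\times\wh A
\]
is an isometry.

\medskip\noindent
\emph{The block $b$ is divisible by $r$.}
Let $N^\circ\subset N$ be the dense open set on which $H$ acts freely,
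and put $M^\circ=p^{-1}(N^\circ/H)$. Let $W^\circ$ be the set of
$w\in W$ for which $\mathcal E_w=\Phi^{-1}(\cO_w)$ is supported in
$M^\circ$. By (F1), the supports of the $\mathcal E_w$ are the fibres of
a closed subset of $W\times M$, and they cover $M$. Hence $W^\circ$ is
open, and it is nonempty by Lemma~\ref{points}(1).

Let $\xi\in\wh J[r]$. The bundle $\delta^*P_\xi$ becomes trivial on
$N\times J$, so it is the line bundle associated with a character of
$H$. The same character defines a line bundle on $N^\circ/H$, whose
pullback is $\delta^*P_\xi|_{M^\circ}$. For $w\in W^\circ$,
Lemma~\ref{points}(1) therefore shows that $\delta^*P_\xi$ is trivial on
a neighbourhood of $\Supp\mathcal E_w$. A complex is the derived direct
image of its restriction to any open neighbourhood of its support, so
$S_{(0,\xi)}\mathcal E_w\simeq\mathcal E_w$. Applying $\Phi$ gives
$S_{(b\xi,e\xi)}\cO_w\simeq\cO_w$. The automorphism $b\xi$ of $W$ thus
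fixes $W^\circ$ pointwise, and $b\xi=0$.

\medskip\noindent
\emph{A row operation.}
By \eqref{relations}, $c\wh e$ is self-dual and $1-\wh ea=-\wh bc$. So
\[
 s=\mat{1}{0}{-c\wh e}{1}\quad\text{is a self-isometry of $A\times\wh A$,
 and}\quad sR=\mat{a}{b}{-c\wh bc}{e-c\wh eb}.
\]
Both off-diagonal blocks of $sR$ are divisible by $r$, because $b$ is.
Hence $sR=f^\flat$ for an admissible isometry $f$. By
Proposition~\ref{descent}, the equivalence
$\Psi_f\Phi^{-1}:\Db(W)\to\Db(Y_{A,\beta})$ has Rouquier isomorphism
$s$. Since $s$ preserves $0\times\wh A$, this equivalence is standard by
Lemma~\ref{points}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quotients listed in (1) are partners by Proposition~\ref{descent},
and every partner is isomorphic to one of them by
Theorem~\ref{factorization}. There are finitely many possible $A$ by
(F4), and finitely many $\beta$ for each. Part (2) follows from
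\eqref{autN} and Lemma~\ref{isomorphisms}.
\end{proof}

\begin{remark}
Part (1) used only that $N$ is a smooth Fano variety with no nonzero
vector fields and with a faithful action of $J[r]$. It therefore holds
for $(N\times J)/J[r]$ with any abelian variety $J$ and any such $N$,
whatever the singularities of $N/J[r]$.
\end{remark}

\subsection{The scalar case and derived Torelli}

\begin{proof}[Proof of Corollary~\ref{scalar}]
We follow the deduction in \cite{Zuo}. If
$A\times\wh A\simeq J\times\wh J\simeq J^2$, then $A$ is the image of a
rank-one idempotent of $\End(J^2)$, the ring of integral $2\times2$
matrices. All such idempotents are conjugate, so $A\simeq J$. The
principal polarization identifies the self-isometries of $J\times\wh J$
with $\SL_2(\Z)$, so $\beta$ is multiplication by some $k$ prime to $r$.
Each such $k$ occurs: take
$\left(\begin{smallmatrix}k&1\\ke-1&e\end{smallmatrix}\right)$ with
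$ke\equiv1\pmod{r^2}$. Theorem~\ref{main}(2) completes the proof, since
$\End(J)^\times=\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{torelli}]
If $M'$ is a partner of $M$, then $M'\simeq Y_{A,\beta}$ by
Theorem~\ref{main}(1). Comparing Albanese fibres gives
$SU_{C'}(r',L')\simeq N$ with $\deg L'=d'$. In genus at least four, such
an isomorphism forces $C\simeq C'$, $r=r'$, and $d'\equiv\pm d\pmod r$;
see \cite[Corollary~2.12]{AB}, restated in \cite[Theorem~3.2]{BDP}.
Under these three conditions, tensoring by a line bundle, preceded if
necessary by dualization, gives $M\simeq M'$. Isomorphic varieties are
derived equivalent.
\end{proof}

\section{The autoequivalence group}\label{secgroup}

Assume now that $g\geq3$ and $\Aut(C)=1$. We prove Theorem~\ref{group}
by finding the image and kernel of the homomorphism
$\Phi\mapsto R_\Phi$ on $\Aut\Db(M)$.

\subsection{The exact sequence}

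By \cite[Corollary~6]{DT}, there is a line bundle on $M$ whose pullback
to $N\times J$ is $\Theta_N\bo\Theta^{r^2}$, with $\Theta$ a theta bundle
on $J$. As in the proof of Lemma~\ref{linearization}, $\Theta^{r^2}$ is a
pullback under $[r]$. Twisting by a pullback under $\delta$, we obtain a
line bundle $Q$ on $M$ with $\pi^*Q\simeq\pr_N^*\Theta_N$.

The $H$-linearization of $\pi^*Q$ comes from one of
$\Theta_N=\pr_{N*}\pi^*Q$. Hence $Q$ is invariant under the action of
$J$. For the same reason, the projection formula shows that $\sM_Q$
commutes with each autoequivalence $\Psi_f$ with $\beta=\id$, since
$\Psi_f$ acts on linearized objects as $\id\bo F$.

By the seesaw principle for $\delta$, every line bundle on $M$ has a
unique expression $\cL=Q^m\otimes\delta^*T$. An element $x\in J$ acts on
the base of $\delta$ by $t_{rx}$, so
$\cL\otimes x_*\cL^{-1}\simeq\delta^*P_{r\phi_T(x)}$. For such an $\cL$,
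and for $\varphi[E,x]=[E,ux+x']$ as in Lemma~\ref{isomorphisms}, we get
\begin{equation}\label{standard}
 R_{\sM_\cL\varphi_*[k]}=\mat{1}{0}{r\phi_T}{1}\mat{u}{0}{0}{\wh u^{-1}}.
\end{equation}

\medskip\noindent
\emph{The image.}
By Theorem~\ref{factorization} and Lemma~\ref{isomorphisms}, every
autoequivalence has the form $\Phi=\sM_\cL\varphi_*\Psi_f[k]$ with
$u\beta=\id$. So $R_\Phi$ is the product of \eqref{standard} and
$f^\flat$. It is an isometry whose off-diagonal blocks vanish modulo $r$
and whose upper left block is $ua\equiv1$. By \eqref{relations} the
lower right block is also $1$ modulo $r$, so
$R_\Phi\in U(J\times\wh J;r)$. Conversely, each element of this group is
$f^\flat$ for an admissible $f$ with $\beta=\id$, and it is realized by
the autoequivalence $\Psi_f$.

\medskip\noindent
\emph{The kernel.}
If $R_\Phi=1$, then $\Phi$ is standard by Lemma~\ref{points}(2), and
\eqref{standard} gives $u=1$ and $\phi_T=0$. The kernel therefore
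consists of the functors $\sM_Q^mS_v[k]$. These commute with one
another, and each determines its triple
$(m,k,v)\in\Z^2\times(J\times\wh J)(\C)$. The kernel and the $\Psi_f$
with $\beta=\id$ generate $\Aut\Db(M)$, so $\sM_Q$ is central, as is the
shift. The conjugation action on the $S_v$ is the natural one by (F3).
This proves the first part of Theorem~\ref{group}.

\subsection{The splitting}

If $\End(J)=\Z$, then $U(J\times\wh J;r)=\Gamma(r)$. As in \cite{Zuo}, we
use the classical facts that $\Gamma(r)$ is free for $r\geq3$ and that
$\Gamma(2)$ is the product of $\{\pm1\}$ and a free group. The first
fact splits the extension for $r\geq3$.

For $r=2$, let $\kappa$ be the direct image along the involution
$[E,x]\mapsto[E,-x]$, so that $\kappa^2=\id$ and $R_\kappa=-1$. It is
enough to lift each free generator to an element commuting with
$\kappa$. Any lift $\Phi$ satisfies $\kappa\Phi\kappa=zS_v\Phi$ for some
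$v$ and some $z$ in the central subgroup $\Z^2$. Conjugating once more
gives $\Phi=zS_{-v}\,zS_v\Phi$, so $z$ has trivial square and is itself
trivial. If $2v'=v$, then $S_{v'}\Phi$ commutes with $\kappa$.

The extension thus splits for every $r$, and the product formula in
Theorem~\ref{group} follows because $\Z^2$ is central.\qed

\end{document}
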